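\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\boldmath #1}.}

\title{The Critical Window for $k$-XORSAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
A constrained random $k$-XORSAT instance is a uniformly random system of $m$
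linear equations over $\FF_2$ in $n$ variables, with $k\ge3$ variables in each
equation and each variable in at least two equations. Pittel and Sorkin proved
that its probability of satisfiability tends to $1$ if $m-n\to-\infty$ and to
$0$ if $m-n\to+\infty$.

We find the limiting probability for every fixed value of $m-n$ and every
$k\ge3$. More generally, we find the limiting law of the kernel of the
coefficient matrix modulo any fixed integer, and its exact rank over the
rationals. For unconstrained $k$-XORSAT with equations arriving one at a time,
we show that satisfiability is lost within a bounded number of steps of the
time when the equations of the 2-core come to outnumber its variables, and we
find the law of their difference at the moment of loss. We also show that the
unconstrained threshold is the threshold for solvability over the integers.
\end{abstract}

\maketitle

\section{Introduction}

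A $k$-XORSAT instance is a linear system $Ax=b$ over $\FF_2$ whose $m\times n$
coefficient matrix has exactly $k$ ones in each row. Two random models are
standard. In the \emph{unconstrained} model the rows of $A$ are independent and
uniform. In the \emph{constrained} model $A$ is uniform on the set $\cA_{m,n}$
of such matrices with at least two ones in every column. In both, $b$ is
uniform and independent of $A$. The second model governs the first. Repeatedly
discarding a variable that occurs at most once, together with its equation if
it has one, does not affect satisfiability. We call this \emph{peeling}. What
remains, the \emph{core}, is a uniform constrained instance given its
dimensions. Throughout, $k\ge3$ is fixed, and ``a.a.s.'' means with probability
tending to $1$.

Dubois and Mandler~\cite{DM} showed that the constrained model with $k=3$ has
its threshold at $m/n=1$. Pittel and Sorkin~\cite{PS} proved this for all $k$
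and deduced the unconstrained threshold $c_k^*$, which was found independently
by Dietzfelbinger et al.~\cite{DGMMPR}. Pittel and Sorkin also showed that the
constrained transition has bounded width: if $\liminf m/n>2/k$, the instance is
a.a.s.\ satisfiable when $m-n\to-\infty$ and a.a.s.\ unsatisfiable when
$m-n\to+\infty$. This leaves the critical window, in which $m-n$ is bounded.

Our main result gives the limiting probability throughout the window. Let
$f(x)=e^x-1-x$. The function $xf'(x)/f(x)$ increases from $2$ to $\infty$ on
$(0,\infty)$, so for $c>2/k$ we may define $\la=\la(c)>0$ and
$\gamma=\gamma(c)$ by
\[
 \frac{\la f'(\la)}{f(\la)}=kc,\qquad \gamma=\frac{(k-1)\la}{e^\la-1}.
\]
We will see in Claim~\ref{phi} that $\gamma(c)<1$ for $c\ge1$. Put
$\eta_j=\prod_{i=1}^j(1-2^{-i})$ and, for $s\in\ZZ$,
\[
 \sigma(s)=\sum_{j\ge\max(0,s)}2^{-j(j-s+1)}\frac{\eta_\infty}{\eta_j\,\eta_{j-s}} .
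\]

\begin{theorem}\label{main}
Fix $k\ge3$, and let $m,n\to\infty$ with $\liminf m/n>2/k$. A random
constrained $k$-XORSAT instance is satisfiable with probability
$S_k(m-n)+o(1)$, where
\[
 S_k(d)=\ex\,\sigma\bigl(d+Y+\one(k\text{ is even})\bigr)
\]
and $Y$ is Poisson with mean $-\frac12\ln(1-\gamma(1))-\frac12\gamma(1)$.
\end{theorem}

We have $0<S_k(d)<1$ for every $d$. For $k=3$ and $d=-1,0,1$ the values are
about $0.76$, $0.58$ and $0.37$.

The formula says that $A$ behaves like a matrix of independent fair bits with
$Y+\one(k\text{ is even})$ fewer columns. We prove a statement of this kind for
every modulus. Regard $A$ as an integer matrix, write $\ZZ_q=\ZZ/q\ZZ$, and let
$\ker_qA$ be the group of $x\in\ZZ_q^n$ with $Ax=0$. The \emph{degree} of a
column is its sum. Let $\Gamma(A)$ be the multigraph whose vertices are the
rows of $A$ and whose edges are the columns of degree $2$.

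For $c\ge1$ let $Y_0$ and $Y_1$ be independent Poisson variables with means
\begin{equation}\label{means}
 \mu_0=\sum_{\ell=2,4,\dots}\frac{\gamma(c)^\ell}{2\ell},\qquad
 \mu_1=\sum_{\ell=3,5,\dots}\frac{\gamma(c)^\ell}{2\ell},
\end{equation}
and for $c<1$ let $Y_0=Y_1=0$. Define the $n\times n$ matrix
\[
 \Delta=\operatorname{diag}\bigl(k,\underbrace{0,\dots,0}_{Y_0},
 \underbrace{2,\dots,2}_{Y_1},1,\dots,1\bigr),
\]
truncating the list in the unlikely event that $Y_0+Y_1\ge n$. Let $U$ be a
uniformly random $m\times n$ matrix over $\ZZ_q$, independent of $\Delta$.

\begin{theorem}\label{general}
Fix integers $k\ge3$ and $q\ge2$. Let $m,n\to\infty$ with
$m/n\to c\in(2/k,\infty)$, and let $A$ be uniform on $\cA_{m,n}$. There is a
coupling under which, a.a.s.,
\[
 \ker_qA\cong\ker_q(U\Delta)
\]
and, if $c\ge1$, the graph $\Gamma(A)$ has exactly $Y_0$ even cycles and $Y_1$
odd cycles.
\end{theorem}

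For example, let $q$ be a power of a prime not dividing $2k$. When $m=n-Y_0$,
deleting the $Y_0$ zero columns of $U\Delta$ leaves a uniform square matrix,
which is Friedman and Washington's model~\cite{FW} for the Cohen--Lenstra
distribution. Taking $q$ to be a large prime gives the rank over $\QQ$.

\begin{corollary}\label{rational}
If $m/n\to c\in[1,\infty)$, then a.a.s.\ $A$ has rank $\min(m,n-Y_0)$ over
$\QQ$, where $Y_0$ is the number of even cycles of $\Gamma(A)$.
\end{corollary}

Where \cite{PS} bounds the expected number of dependencies among the rows, we
describe the kernel of a typical matrix. We start from a known formula for the
rank that has error $o(n)$. By resampling a small fraction of the rows and
using an entropy inequality, we show that for $c\ge1$ \emph{every} kernel
vector either comes from the constants and the cycles of $\Gamma(A)$, or is
nearly equidistributed on a coset of a nonzero subgroup. A switching argument
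then shows that $A$ is unlikely to have both a large kernel and dependent rows.
It remains only to expose a bounded number of rows, and these act on the kernel
as the rows of $U\Delta$ do. No step needs numerical verification.

The results carry over to the unconstrained model as a hitting-time theorem.
Add equations one at a time, and consider the number of equations minus the
number of variables in the core when the system first becomes unsatisfiable.
Theorem~\ref{hitting} shows that it exceeds $d$ with probability tending to
$S_k(d)$. Finally, Theorem~\ref{integers} shows that below $c_k^*$ the matrix
$A$ a.a.s.\ maps $\ZZ^n$ onto $\ZZ^m$.

\subsection*{Other related work}
The closest result is that of Coja-Oghlan and Rolvien~\cite{CR}, who determine
the limiting distribution of the rank of the $k$-XORSAT matrix at densities
beyond the threshold. Cycles of degree-2 columns play the same role there as
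here, and the case $q=2$, $c>1$ of Theorem~\ref{general} should be credited to
them. These cycles appear earlier in the work of Achlioptas and
Molloy~\cite{AM} and of Ibrahimi, Kanoria, Kraning and Montanari~\cite{IKKM} on
the geometry of the solution space. Goswami~\cite{Gos} showed that a version of
the unconstrained model has a Gaussian window of width $\sqrt n$.
Theorem~\ref{hitting} locates the transition in each realization to within a
bounded number of equations.

At the scale of $m/n$, the threshold is known over finite
fields~\cite{ACGM,CKKR} and over finite principal rings~\cite{GM}, and a
criterion for full rank with general degrees is given in~\cite{full}. The case
$c<1$ of Theorem~\ref{general} is a variant of these results. The case of
interest here is $c=1$ with $m-n$ bounded, for which we know of no earlier
limit law. We include the other cases because the same proof gives them.
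Newman~\cite{New} studied the integer cokernel of a signed version of $A$. He
proved that it is torsion-free when $m/n\to\infty$, and observed experimentally
a burst of torsion at the threshold.

Our main tool is the rank formula of Coja-Oghlan, Erg\"ur, Gao, Hetterich and
Rolvien~\cite{rank}. Our use of one-variable equations is related to the
``pinning'' of \cite{ACGM,rank,CKKR}. Glasgow, Kwan, Sah and
Sawhney~\cite{GKSS} pass from an asymptotic rank formula to an exact one, for
random graphs over the reals, by setting aside part of the matrix and exposing
it later. Entropy inequalities whose extremizers are uniform on cosets are used
by M\'esz\'aros~\cite{Mes} for sandpile groups of random regular graphs.

\subsection*{Outline}
Section~\ref{back} collects the linear algebra we need, deduces
Theorem~\ref{main} and Corollary~\ref{rational} from Theorem~\ref{general}, and
states the rank formula. Section~\ref{spaces} sets up the configuration model
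and shows how to add a row to a constrained matrix. Section~\ref{mainsec}
proves Theorem~\ref{general} from a description of the kernel,
Lemma~\ref{structure}, which is proved in Section~\ref{analysis}.
Sections~\ref{uncon} and~\ref{intsec} treat the unconstrained model.

\section{Proof background}\label{back}

The letter $p$ always denotes a prime. The first remark is immediate from the
Smith normal form.

\begin{remark}\label{smith}
Let $B$ be an $m\times n$ integer matrix.
\begin{enumerate}
\item[(a)] If $\dim\ker_pB\le L$ for all $p\mid q$, then $|\ker_qB|\le q^L$.
\item[(b)] If the rows of $B$ are independent modulo every $p\mid q$, then
$\ker_qB\cong\ZZ_q^{n-m}$.
\item[(c)] In a suitable basis, any subgroup of $\ZZ_q^h$ is
$\bigoplus_ia_i\ZZ_q$ with $a_1\mid\dots\mid a_h\mid q$. Hence isomorphic
subgroups are carried to one another by automorphisms of $\ZZ_q^h$.
\end{enumerate}
\end{remark}

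The second is classical; see, for instance, \cite[Chapter~3]{Kol} for
part~(b). Part~(a) is a union bound over the lines in $\FF_p^a$.

\begin{remark}\label{uniform}
\textup{(a)} A uniform $a\times b$ matrix over $\FF_p$ has dependent rows with
probability at most $p^{a-b}/(p-1)$.

\textup{(b)} Fix $s\in\ZZ$. As $m\to\infty$, the quantity $m-\operatorname{rank}$
of a uniform $m\times(m-s)$ matrix over $\FF_2$ converges in distribution. The
limit takes the value $j\ge\max(0,s)$ with probability
$2^{-j(j-s)}\eta_\infty/(\eta_j\eta_{j-s})$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}, given Theorem~\ref{general}]
Given $A$, the system is satisfiable with probability
$2^{\operatorname{rank}A-m}\le 2^{n-m}$. By Remark~\ref{uniform}(b) we have
$\sigma(s)\le\min(1,2^{-s})$, and the term $j=0$ shows that $\sigma(s)\to1$ as
$s\to-\infty$. So $S_k(d)$ tends to $0$ as $d\to+\infty$ and to $1$ as
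$d\to-\infty$.

Passing to a subsequence, we may assume that $m-n\to+\infty$, or that $m/n$
converges and $m-n\to-\infty$, or that $m-n=d$ is constant. The first case is
now clear. The second follows from Theorem~\ref{general} and
Remark~\ref{uniform}(a). In the third, $c=1$. Modulo $2$, the matrix $U\Delta$
consists of $Y_0+Y_1+\one(k\text{ is even})$ zero columns and a uniform matrix.
The sum $Y_0+Y_1$ is Poisson with mean
$\sum_{\ell\ge2}\gamma^\ell/(2\ell)=-\frac12\ln(1-\gamma)-\frac12\gamma$.
Averaging $2^{-j}$ over the law in Remark~\ref{uniform}(b) gives $S_k(d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rational}, given Theorem~\ref{general}]
Alternating signs around an even cycle give an integer kernel vector. The
cycles are a.a.s.\ disjoint (Lemma~\ref{structure}), so the rational rank is at
most $\min(m,n-Y_0)$. It is at least the rank modulo $p$. For $p\nmid2k$,
Theorem~\ref{general} and Remark~\ref{uniform}(a) show that the latter equals
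$\min(m,n-Y_0)$ with probability at least $1-1/(p-1)-o(1)$. Let $p\to\infty$.
\end{proof}

We will use the following special case of \cite[Theorem~1.1]{rank}.

\begin{theorem}[\cite{rank}]\label{rankthm}
Let $F$ and $G$ be the probability generating functions of two distributions on
the nonnegative integers. Suppose that the first has positive mean and all
moments finite, and that the second has finite support containing $1$. Draw $n$
independent column sums from the first, and a Poisson$(nF'(1)/G'(1))$ number of
independent row sums from the second, conditioned on the totals being equal.
Let $B$ be a uniform 0--1 matrix with these sums. Then, for fixed $p$,
$n^{-1}\dim\ker_pB$ converges in probability to
\begin{equation}\label{formula}
 \max_{0\le\al\le1}\left[F\Bigl(1-\frac{G'(\al)}{G'(1)}\Bigr)
 -\frac{F'(1)}{G'(1)}\bigl(1-G(\al)-(1-\al)G'(\al)\bigr)\right].
\end{equation}
\end{theorem}

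Given row and column sums with equal totals, give each row that many
\emph{slots} and each column that many \emph{points}. A \emph{configuration} is
a uniformly random matching of slots to points. Its matrix has as $(r,v)$ entry
the number of slots of row $r$ matched to points of column $v$; we say that
these slots lie in column $v$.

\begin{remark}\label{transfer}
The limit \eqref{formula} also holds for a configuration with prescribed column
and row sums, provided that their empirical distributions and means converge to
those given by $F$ and $G$.
\end{remark}

\begin{proof}
Exchanging the partners of two slots changes the rank by at most $1$. By
Azuma's inequality, the rank of a configuration is therefore a.a.s.\ within
$o(n)$ of its mean. Two configurations whose row and column sums have the same
limits can be relabelled and coupled to agree in all but $o(n)$ pairs, so their
mean ranks differ by $o(n)$.

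The conditioning event in Theorem~\ref{rankthm} has probability
$\Omega(n^{-1/2})$ \cite[Section~1]{rank}. So by Chebyshev's inequality the
sums there a.a.s.\ have the stated limits and bounded third moments. For such
sums a configuration gives a 0--1 matrix with probability bounded away from
$0$, and given that event the matrix is uniform. Theorem~\ref{rankthm} thus
identifies the mean rank up to $o(n)$.
\end{proof}

\section{Probability spaces}\label{spaces}

From here to the end of Section~\ref{analysis} we assume that
$m/n\to c\in(2/k,\infty)$, and $A$ is uniform on $\cA_{m,n}$. Let $Z$ be a
Poisson$(\la)$ variable conditioned to be at least $2$. Its generating function
is $D(z)=f(\la z)/f(\la)$, and its mean is $kc$.

Give each row $k$ slots, and assign the $km$ slots to the columns uniformly,
subject to every column receiving at least two. Let $C$ be the resulting
matrix. Given its column degrees, $C$ is the matrix of a configuration. We
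take two facts from \cite[Section~3]{PS}.
\begin{itemize}
\item The probability that $C$ is a 0--1 matrix tends to a positive constant
depending on $k$ and $c$, and given this event $C$ is distributed as $A$.
\item The degrees of $C$ are distributed as $n$ independent copies of $Z$, with
$\la(m/n)$ in place of $\la$, conditioned to have sum $km$. The conditioning
event has probability $\Theta(n^{-1/2})$.
\end{itemize}

By the first fact, what holds a.a.s.\ for $C$ holds a.a.s.\ for $A$. Let $n_j$
be the number of columns of degree $j$. For independent degrees, Chebyshev's
inequality bounds by $O(1/n)$ the probability that $n_j$ or
$\sum_v2^{\deg v}$ deviates from its mean by $\e n$. By the second fact, we may
therefore condition on degrees for which
\begin{equation}\label{regular}
 \frac{n_j}n\to\pr(Z=j)\quad\text{for all }j,\qquad
 \sum_v2^{\deg v}\le(\ex2^Z+1)\,n .
\end{equation}
We do so whenever we work with $C$. In particular the maximum degree is
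$O(\ln n)$, all moments of the degrees converge, and
\begin{equation}\label{gammameaning}
 (k-1)\,\frac{2n_2}{km}\to\gamma .
\end{equation}

\begin{lemma}\label{cycles}
Let $c\ge1$. The total length of the cycles of $\Gamma(C)$, loops included, has
bounded expectation. The numbers of even and odd cycles of $\Gamma(A)$ converge
jointly in distribution to $(Y_0,Y_1)$.
\end{lemma}

\begin{proof}
The expected number of $\ell$-cycles in $\Gamma(C)$ is
\[
 \frac{(m)_\ell\,(n_2)_\ell\,(2k(k-1))^\ell}{2\ell\,(km)_{2\ell}}
 =\frac1{2\ell}\prod_{i=0}^{\ell-1}
 \frac{k(m-i)}{km-2i}\cdot\frac{(k-1)(2n_2-2i)}{km-2i-1}.
\]
For fixed $\ell$ this tends to $\gamma^\ell/(2\ell)$. For all $\ell$ it is at
most $(\gamma+o(1))^\ell/(2\ell)$, with $o(1)$ uniform in $\ell$, because each
factor of the product is at most the first. Since $\gamma<1$, the first
assertion follows, and for the second it suffices to treat cycles of bounded
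length.

An $\ell$-cycle of $\Gamma(C)$ is a $2\ell$-cycle of the bipartite incidence
multigraph of $C$, and $C$ is a 0--1 matrix exactly when that multigraph has no
$2$-cycle. We compute the joint factorial moments of these counts as in
\cite{Bol}. Tuples of disjoint cycles contribute the product of the limiting
means, up to $o(1)$. Any other tuple of distinct cycles forms a subgraph with
more edges than vertices, and by \eqref{regular} such tuples contribute
$O(1/n)$. Hence the numbers of cycles of lengths $2,3,\dots$ in $\Gamma(C)$ and
the number of $2$-cycles of the incidence multigraph are asymptotically
independent and Poisson. Now condition on the last number being $0$.
\end{proof}

Call a nonempty set of rows a \emph{stopping set} if no column contains exactly
one of its slots. The support of a dependency among the rows, modulo any prime,
is a stopping set.

\begin{lemma}\label{stopping}
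There is $\delta_0=\delta_0(k,c)>0$ such that a.a.s.\ every stopping set of $C$
has more than $\delta_0m$ rows.
\end{lemma}

\begin{proof}
For $0<z\le1$, the number of $ks$-sets of points that meet no column exactly
once is at most
\[
 z^{-ks}\prod_v\bigl((1+z)^{\deg v}-z\deg v\bigr)
 \le z^{-ks}\exp\Bigl(z^2\sum_v2^{\deg v}\Bigr).
\]
For $s\le n$ take $z=\sqrt{s/n}$. The expected number of stopping sets of size
$s$ is then at most
\[
 \binom ms\binom{km}{ks}^{-1}\Bigl(\frac ns\Bigr)^{ks/2}e^{O(s)}
 \le\Bigl(O(1)\,(s/n)^{k/2-1}\Bigr)^s .
\]
Choose $\delta_0$ so that the base is at most $1/2$ for $s\le\delta_0m$. The
sum over these $s$ tends to $0$ by dominated convergence.
\end{proof}

The rows of $A$ are not independent. The next lemma shows that a bounded number
of them can nevertheless be generated independently. By a \emph{fresh row} for
a matrix $A'$ we mean a row whose $k$ slots choose their columns independently,
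with probabilities proportional to the degrees in $A'$.

\begin{lemma}\label{addrow}
Fix $t\ge1$, and let $A'$ be uniform on $\cA_{m-t,n}$. Insert $t$ independent
fresh rows for $A'$ at uniformly random positions. The resulting matrix is at
total variation distance $o(1)$ from $A$.
\end{lemma}

\begin{proof}
Inserting a row changes the law of a fresh row by $O(1/n)$ in total variation,
so by induction it suffices to take $t=1$. Let $w(j)=j-1$ for $j\ge3$, let
$w(2)=0$, and put
\[
 W(B)=\sum_{\text{rows }r}\ \prod_{v\in r}w(\deg v),
\]
where the product is over the columns of the $k$ slots of $r$. A row of
$B\in\cA_{m,n}$ can be the inserted one only if all its columns have degree at
least $3$. So the procedure produces $B$ with probability
\[
 \frac{k!\,W(B)}{|\cA_{m-1,n}|\;m\,(km-k)^k}\,,
\]
which is proportional to $W(B)$.

In $C$, the $2k$ slots of two given rows lie in columns whose degrees are
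asymptotically independent size-biased copies of $Z$, with bounded moments. By
Chebyshev's inequality, $W(C)/m$ converges in probability to
$\omega=(\ex[Zw(Z)]/\ex Z)^k>0$. So do $W(A)/m$ and $W(A')/m$. Since the
maximum degree is a.a.s.\ $O(\ln n)$, the fresh row a.a.s.\ has distinct
columns and changes $W$ by $o(n)$. Thus both distributions give mass $1-o(1)$
to a subset of $\cA_{m,n}$ on which $W=(\omega+o(1))m$. On this subset their
ratio is constant up to a factor $1+o(1)$, and the lemma follows.
\end{proof}

\section{Kernel vectors, and the main result}\label{mainsec}

This section proves Theorem~\ref{general}, subject to Lemma~\ref{structure}.

Let $K_0\subseteq\ker_qC$ be the subgroup generated by the constant kernel
vectors and by the kernel vectors supported on a cycle of $\Gamma(C)$. The
constant vector with value $a$ is in the kernel exactly when $ka=0$. A vector
supported on a cycle is in the kernel exactly when consecutive entries sum to
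$0$. So if the cycles are vertex-disjoint and do not use every column, then
\begin{equation}\label{K0}
 K_0\cong\{a\in\ZZ_q:ka=0\}\oplus\ZZ_q^{Y_0}\oplus\{a\in\ZZ_q:2a=0\}^{Y_1}
 \cong\ker_q\Delta,
\end{equation}
where $Y_0$ and $Y_1$ here count the even and odd cycles. Write
$\chi(a)=e^{2\pi ia/q}$, and define the \emph{bias} of $x\in\ZZ_q^n$ by
\[
 \beta(x)=\frac1{km}\sum_v(\deg v)\,\chi(x_v).
\]

\begin{lemma}\label{structure}
Fix $q\ge2$ and $\delta>0$. The following hold a.a.s.
\begin{enumerate}
\item[(a)] If $c<1$, all but a fraction $o(1)$ of the vectors $x\in\ker_qC$
have $|\beta(x)|\le\delta$.
\item[(b)] If $c\ge1$, the cycles of $\Gamma(C)$ are vertex-disjoint, and every
$x\in\ker_qC\setminus K_0$ has $|\beta(x)|\le\delta$.
\end{enumerate}
\end{lemma}

We prove the lemma in Section~\ref{analysis}. Its first consequence is that a
large kernel makes dependencies among the rows unlikely.

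\begin{lemma}\label{switch}
For fixed $p$ and $L\ge1$,
\[
 \pr\bigl(\dim\ker_pA>L\text{ and the rows of $A$ are dependent modulo }p\bigr)
 \le O(1/L)+o(1),
\]
where the implicit constant depends only on $k$ and $c$.
\end{lemma}

\begin{proof}
It suffices to prove this for $C$. Choose $\delta_1\in(0,\delta_0]$, depending
only on $k$ and $c$, such that $k\delta_1m<\min(n_2,n_3)$ for large $n$. Then
a.a.s.\ no nonzero $y\in\FF_p^m$ with $y^\trans C=0$ takes one value $a$ on more
than $(1-\delta_1)m$ rows. For $a=0$ this is Lemma~\ref{stopping}. For $a\ne0$,
some column of degree $2$ and some column of degree $3$ would meet only rows
with value $a$, giving $2a=3a=0$.

Choose two slots independently and uniformly. Let $r,r'$ be their rows and
$v,v'$ their columns. A vector $y$ as above has $y_r\ne y_{r'}$ with
probability at least $\delta_1$. So the probability we must bound is at most
$\delta_1^{-1}\pr(\mathcal E)+o(1)$, where $\mathcal E$ is the event that
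$\dim\ker_pC>L$ and some $y$ with $y^\trans C=0$ has $y_r\ne y_{r'}$.

Exchange the partners of the two slots. The new matrix is
\[
 \tilde C=C+(e_r-e_{r'})(e_{v'}-e_v)^\trans ,
\]
and $(\tilde C,r,r')$ has the same law as $(C,r,r')$. If $y^\trans\tilde C=0$
and $Cx=0$, then
\[
 0=y^\trans\tilde Cx=(y_r-y_{r'})(x_{v'}-x_v).
\]
Write $K=\ker_pC$. If $\mathcal E$ holds for $\tilde C$, it follows that
$x_v=x_{v'}$ for all $x\in K$. Also $\dim K\ge L$, since $\tilde C-C$ has rank
at most $1$. By orthogonality of characters, with $q=p$,
\[
 \pr(x_v=x_{v'}\text{ for all }x\in K\mid C)
 =\frac1{|K|}\sum_{x\in K}\ex\bigl[\chi(x_v-x_{v'})\mid C\bigr]
 =\frac1{|K|}\sum_{x\in K}|\beta(x)|^2 .
\]
If $c<1$, this tends to $0$ in probability by Lemma~\ref{structure}(a). If
$c\ge1$, let $X$ be the number of cycles of $\Gamma(C)$. A.a.s.\
$|K_0|\le p^{1+X}$, and Lemma~\ref{structure}(b) gives
\[
 \pr(\mathcal E)\le\ex\min(1,p^{1+X-L})+o(1)\le\pr(X>L/2)+2^{1-L/2}+o(1).
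\]
Since $\ex X$ is bounded by Lemma~\ref{cycles}, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We must show that a total variation distance tends to $0$. Passing to a
subsequence, we may assume that $m-n$ tends to $-\infty$, is constant, or tends
to $+\infty$.

\step{Case $m-n\to-\infty$}
Here $\dim\ker_pA\ge n-m\to\infty$. By Lemma~\ref{switch}, the rows of $A$ are
a.a.s.\ independent modulo every $p\mid q$. The same holds for $U\Delta$, by
Remark~\ref{uniform}(a) applied to the columns where $\Delta$ has entry $1$. So
both kernels are a.a.s.\ isomorphic to $\ZZ_q^{n-m}$. If $c=1$,
Lemma~\ref{cycles} couples the cycle counts.

\step{Exposing the last rows}
In the other two cases $c\ge1$. Fix a large integer $t$. By
Lemma~\ref{addrow}, we may take $A$ to consist of a uniform
$A'\in\cA_{m-t,n}$ and $t$ fresh rows. The fresh rows contain no column of
degree $2$ in $A$, and by Lemma~\ref{cycles} they a.a.s.\ avoid the columns on
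cycles of $\Gamma(A')$. So a.a.s.\ $\Gamma(A)$ and $\Gamma(A')$ have the same
cycles.

Let $K=\ker_qA'$, and define $K_0$ and $\beta$ with respect to $A'$. If the
rows of $A'$ are independent modulo $p$, then $\dim\ker_pA'=n-m+t$, which is
bounded above. Together with Lemma~\ref{switch} and Remark~\ref{smith}(a), this
shows that $|K|$ is bounded in probability.

A fresh row with columns $v_1,\dots,v_k$ defines a homomorphism
$\rho\colon K\to\ZZ_q$ by $\rho(x)=x_{v_1}+\dots+x_{v_k}$. The characters of
$\operatorname{Hom}(K,\ZZ_q)$ are the maps $\rho\mapsto\chi(\rho(x))$ with
$x\in K$, and
\[
 \ex\bigl[\chi(\rho(x))\mid A'\bigr]=\beta(x)^k .
\]
By Lemma~\ref{structure}(b), this is a.a.s.\ $o(1)$ for all $x\notin K_0$. A
vector $x\in K_0$ equals a constant $a$ with $ka=0$ outside the cycles, so
a.a.s.\ $\beta(x)^k=\chi(ka)+o(1)=1+o(1)$ for all $x\in K_0$. By Fourier
inversion, the conditional law of $\rho$ is a.a.s.\ within $o(1)$, in total
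variation, of the uniform law on
\[
 K_0^\perp=\{\rho\in\operatorname{Hom}(K,\ZZ_q):\rho(K_0)=0\}.
\]
Hence, with total variation error $o(1)$,
\begin{equation}\label{lastrows}
 \ker_qA=\ker\rho_1\cap\dots\cap\ker\rho_t,\qquad
 \rho_1,\dots,\rho_t\text{ independent and uniform on }K_0^\perp .
\end{equation}

The same description holds exactly for $U\Delta$, with $K$ the kernel of its
first $m-t$ rows and $K_0=\ker_q\Delta$. Indeed, a uniform row vector $u$
satisfies $\ex\chi(u\Delta x)=\one(\Delta x=0)$. By Lemma~\ref{cycles} we may
couple the cycle counts of $A'$ to equal $(Y_0,Y_1)$ a.a.s. Then by \eqref{K0}
the two groups $K_0$ are a.a.s.\ isomorphic.

\step{Case $m-n=d$}
We have $\dim\ker_pA'\ge t-d$. By Lemma~\ref{switch} and
Remark~\ref{smith}(b), $K\cong\ZZ_q^{t-d}$ except with probability
$O(1/(t-d))+o(1)$. For $U\Delta$ the same holds, by Remark~\ref{uniform}(a),
except with a probability that tends to $0$ as $t\to\infty$, uniformly in $n$.
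Outside these events, Remark~\ref{smith}(c) shows that the two pairs $(K,K_0)$
are isomorphic. Then \eqref{lastrows} gives the same law for the two kernels,
up to isomorphism. Let $n\to\infty$ and then $t\to\infty$.

\step{Case $m-n\to+\infty$}
For large $n$ the rows of $A'$ are necessarily dependent. So by
Lemma~\ref{switch}, $|K|\le q^L$ except with probability $O(1/L)+o(1)$, where
the constant does not depend on $t$. Each $x\in K\setminus K_0$ lies in
$\ker\rho_i$ with probability at most $1/2$. Hence $\ker_qA=K_0$ except with
probability $O(1/L)+q^L2^{-t}+o(1)$. Letting $n$, $t$ and $L$ tend to infinity
in this order gives $\ker_qA\cong\ker_q\Delta$ a.a.s. Finally, the columns of
$U$ are a.a.s.\ independent modulo every $p\mid q$, and then
$\ker_q(U\Delta)=\ker_q\Delta$.
\end{proof}

\section{Analysis of the kernel to prove Lemma~\ref{structure}}\label{analysis}

The \emph{type} of $x\in\ZZ_q^n$ on a set of points is the empirical
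distribution of the values that $x$ gives to their columns. Let $\nu_x$ be its
type on all $km$ points, so that $\beta(x)$ is the mean of $\chi$ under
$\nu_x$. Let $\cM$ be the finite set of uniform distributions on cosets of
subgroups of $\ZZ_q$; it includes the point masses. Distances between
distributions are in $\ell^1$, and $H$ is entropy with natural logarithms.

Claim~\ref{macro} shows that kernel vectors have types close to $\cM$. The idea
is easiest to state for $c\ge1$. Remove $\ell=\lfloor\e m\rfloor$ rows. A kernel
vector of what remains is nearly determined by its values on $\ell$ of the
$k\ell$ points set free (Claim~\ref{pinned}). So at most about $e^{\ell H(\nu)}$
such vectors have type $\nu$ on these points. When the rows are put back at
random, each vector survives with probability exponentially smaller than
$e^{-\ell H(\nu)}$, unless $\nu$ is close to $\cM$ (Claim~\ref{entropy}).
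Claim~\ref{small} then deals with types close to a point mass.

For $0\le\e<1$ and $0\le\al\le1$ define
\[
 \Phi_\e(\al)=D\Bigl(1-\frac\e k-(1-\e)\al^{k-1}\Bigr)
 -c(1-\e)\bigl(1-k\al^{k-1}+(k-1)\al^k\bigr).
\]
We write $x_+=\max(x,0)$.

\begin{claim}\label{phi}
The maximum of $\Phi_0$ is $(1-c)_+$, and it is not attained in $(0,1)$. If
$c\ge1$ then $\gamma<1$.
\end{claim}

\begin{proof}
We have $\Phi_0(0)=1-c$ and $\Phi_0(1)=0$. Put $a=1-e^{-\la}$. Since
$D'(z)=kc\,(e^{\la z}-1)/(e^\la-1)$,
\[
 \Phi_0'(\al)=ck(k-1)\al^{k-2}\Bigl(\frac{1-e^{-\la\al^{k-1}}}{a}-\al\Bigr).
\]
On $(0,1)$ this has the sign of $\la-u(\al)$, where
\[
 u(\al)=\frac{-\ln(1-a\al)}{\al^{k-1}}=\sum_{j\ge1}\frac{a^j}j\,\al^{j-k+1}.
\]
Every integer power of $\al$ is convex on $(0,1]$, and $\al^{2-k}$ is strictly
convex, so $u$ is strictly convex. Also $u(0+)=\infty$, $u(1)=\la$, and
\[
 u'(1)=e^\la-1-(k-1)\la=(e^\la-1)(1-\gamma).
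\]
If $\gamma\ge1$, then $u>\la$ on $(0,1)$, so $\Phi_0$ is strictly decreasing,
which forces $c<1$. If $\gamma<1$, then $u-\la$ changes sign exactly once in
$(0,1)$, so $\Phi_0$ strictly decreases and then strictly increases.
\end{proof}

Let $C^\e$ be obtained from $C$ by keeping only the first slot in each of the
first $\ell=\lfloor\e m\rfloor$ rows. These rows become equations of the form
$x_v=0$.

\begin{claim}\label{pinned}
For every $\zeta>0$ there is $\e\in(0,1)$ such that a.a.s.\
$|\ker_qC^\e|\le q^{(n-m)_++\zeta\ell}$.
\end{claim}

\begin{proof}
The points used by $C^\e$ form a uniformly random subset of density
$\theta+o(1)$, where $\theta=1-\e(k-1)/k$. Given this subset, $C^\e$ is a
configuration. By Chebyshev's inequality, the empirical distributions of its
column and row sums converge in probability to those with generating functions
\[
 F(z)=D(1-\theta+\theta z),\qquad G(z)=\e z+(1-\e)z^k .
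\]
Their means converge to $F'(1)=ck\theta$ and $G'(1)=k\theta$. For these $F$ and
$G$, the expression maximized in \eqref{formula} is $\Phi_\e(\al)$. By
Remarks~\ref{transfer} and~\ref{smith}(a), it suffices to show that
$\max\Phi_\e\le(1-c)_++o(\e)$ as $\e\to0$.

Uniformly in $\al$ we have $\Phi_\e(\al)=\Phi_0(\al)+\e\varphi(\al)+O(\e^2)$,
where
\[
 \varphi(\al)=\Bigl(\al^{k-1}-\frac1k\Bigr)D'(1-\al^{k-1})
 +c\bigl(1-k\al^{k-1}+(k-1)\al^k\bigr).
\]
Since $D'(1)=kc$ and $D'(0)=0$, we have $\varphi(0)=\varphi(1)=0$. Let $\al_\e$
maximize $\Phi_\e$. As $\e\to0$, every limit point of $\al_\e$ maximizes
$\Phi_0$, and so is $0$ or $1$ by Claim~\ref{phi}. Hence $\varphi(\al_\e)\to0$,
as required.
\end{proof}

Let $\Sigma$ be the set of $k$-tuples in $\ZZ_q^k$ with sum $0$. For a
distribution $\pi$ on $\Sigma$, let $\bar\pi$ be the average of its $k$
marginals.

\begin{claim}\label{entropy}
For every $\delta>0$ there is $\xi>0$ such that
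$H(\pi)\le(k-1)H(\bar\pi)-\xi$ whenever $\bar\pi$ is at distance at least
$\delta/2$ from $\cM$.
\end{claim}

\begin{proof}
By compactness, it suffices to show that $H(\pi)\ge(k-1)H(\bar\pi)$ implies
$\bar\pi\in\cM$. Averaging $\pi$ over permutations of the coordinates preserves
$\nu=\bar\pi$ and does not decrease the entropy. So we may assume that
$(X_1,\dots,X_k)$ has law $\pi$ and that each $X_i$ has law $\nu$. Then
\[
 (k-1)H(\nu)\le H(\pi)=H(X_1,\dots,X_{k-1})\le(k-1)H(\nu),
\]
so $X_1,\dots,X_{k-1}$ are independent. Their sum is $-X_k$, and $k\ge3$, so
\[
 H(\nu)=H(X_1+\dots+X_{k-1})\ge H(X_1+X_2)\ge H(X_1+X_2\mid X_2)=H(\nu).
\]
Thus $X_1+X_2$ is independent of $X_2$. This means that $\nu$ is invariant
under translation by differences of elements of its support. Hence $\nu$ is
uniform on a coset of the subgroup that these differences generate.
\end{proof}

\begin{claim}\label{macro}
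For every $\delta>0$ there is $\kappa>0$ such that a.a.s.\ at most
$q^{(n-m)_+}e^{-\kappa n}$ vectors $x\in\ker_qC$ have $\nu_x$ at distance at
least $\delta$ from $\cM$.
\end{claim}

\begin{proof}
Take $\xi$ from Claim~\ref{entropy}, put $\zeta=\xi/(2\ln q)$, and take $\e$
from Claim~\ref{pinned}. Write $\Lambda=q^{(n-m)_+}e^{\xi\ell/2}$.

Expose the matching on the last $m-\ell$ rows. Let $K'$ be the kernel of these
rows modulo $q$, and let $P$ be the set of $k\ell$ points still unmatched. They
will be matched uniformly to the slots of the first $\ell$ rows. Call the
exposed matching \emph{good} if, conditionally on it,
$|\ker_qC^\e|\le\Lambda$ with probability at least $1/2$. By
Claim~\ref{pinned} it is a.a.s.\ good, and we fix a good one. Let $K'_\nu$ be
the set of $x\in K'$ with type $\nu$ on $P$. The estimates below are uniform in
$\nu$. We use the standard facts that words of length $h$ over a fixed alphabet
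have only polynomially many empirical distributions, and that a given one,
$\nu$, is shared by $e^{hH(\nu)+O(\ln h)}$ words.

\step{The size of $K'_\nu$}
Let $S$ be the set of points matched to the first slots of the first $\ell$
rows. It is a uniform $\ell$-subset of $P$. By Chebyshev's inequality, each
$x\in K'_\nu$ has type within $\ell^{-1/3}$ of $\nu$ on $S$ with probability at
least $3/4$. With probability at least $1/4$, this holds and also
$|\ker_qC^\e|\le\Lambda$. By averaging, there is one choice of $S$ for which
$|\ker_qC^\e|\le\Lambda$ and at least a quarter of the vectors in $K'_\nu$ have
type within $\ell^{-1/3}$ of $\nu$ on $S$.

The restriction map $K'\to\ZZ_q^S$ is a homomorphism with kernel $\ker_qC^\e$.
Its fibres therefore have size at most $\Lambda$, and
\begin{equation}\label{count}
 |K'_\nu|\le\Lambda\,e^{\ell H(\nu)+o(\ell)} .
\end{equation}
This bound depends only on the exposed matching.

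\step{The probability of survival}
Fix $x\in K'_\nu$, with $\nu$ at distance at least $\delta/2$ from $\cM$. When
the matching is completed, the values of $x$ along the $k\ell$ slots form a
uniformly random word with empirical distribution $\nu$. There are
$e^{k\ell H(\nu)+o(\ell)}$ such words. If $x\in\ker_qC$, the word is a sequence
of $\ell$ elements of $\Sigma$, whose empirical distribution $\pi$ satisfies
$\bar\pi=\nu$. By Claim~\ref{entropy}, there are at most
$e^{\ell((k-1)H(\nu)-\xi)+o(\ell)}$ such sequences. So
\begin{equation}\label{survive}
 \pr(x\in\ker_qC)\le e^{-\ell H(\nu)-\xi\ell+o(\ell)} .
\end{equation}
Let $N'$ count the vectors in $\ker_qC$ whose type on $P$ is at distance at
least $\delta/2$ from $\cM$. Multiply \eqref{count} by \eqref{survive}, sum
over $\nu$, and apply Markov's inequality. This shows that a.a.s.
\begin{equation}\label{Nprime}
 N'\le q^{(n-m)_+}e^{-\xi\ell/4}.
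\end{equation}

\step{From $P$ to all the points}
The rows of $C$ are exchangeable. So \eqref{Nprime} still holds a.a.s.\ if we
define $P$ from a uniformly random set of $\ell$ rows, chosen independently of
$C$. Let $N$ be the number of vectors in the statement of the claim. Given $C$,
Chebyshev's inequality shows that each of them is counted by $N'$ with
probability at least $3/4$. By Markov's inequality applied to the number
missed, $\pr(N'\ge N/2\mid C)\ge1/2$. Hence a.a.s.\
$N\le2q^{(n-m)_+}e^{-\xi\ell/4}$.
\end{proof}

Call a nonempty set $V$ of columns \emph{closed} if no row has exactly one slot
in $V$. The support of a nonzero kernel vector is closed, and so is any union
of cycles of $\Gamma(C)$. The next claim is of the kind proved for cores in
\cite{AM,IKKM}.

\begin{claim}\label{small}
Let $c\ge1$. There is $\delta>0$ such that a.a.s.\ every closed set of total
degree at most $\delta km$ is the edge set of a union of vertex-disjoint cycles
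of $\Gamma(C)$.
\end{claim}

\begin{proof}
Suppose that a closed set has $u$ columns and total degree $s\le\delta km$, and
that it meets $r$ rows. Put $a=s-2u\ge0$, $b=s-2r\ge0$, and
$j=(a+b)/2=s-u-r$. If $j=0$, the set is a union of vertex-disjoint cycles. We
bound the expected number of sets with $j\ge1$.

Let $0<y\le1$. The number of $u$-sets of columns with total degree $s$ is at
most
\[
 \frac{y^{-a}}{u!}\Bigl(\sum_vy^{\deg v-2}\Bigr)^u
 \le\frac{y^{-a}}{u!}\,(n_2+yn)^u .
\]
In the same way, the number of $s$-sets of slots that meet exactly $r$ rows,
each at least twice, is at most
$y^{-b}\bigl(m\binom k2+2^kym\bigr)^r/r!$. Put $M=(1-\delta)km$. A given
$s$-set of points is matched to a given $s$-set of slots with probability
$\binom{km}s^{-1}\le s!/M^s$. Let
\[
 Q_1=\frac{n_2+yn}M,\qquad Q_2=\frac{m\binom k2+2^kym}M .
\]
Since $s!/(u!\,r!)\le s^j2^s$, the expected number of closed sets with
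parameters $(s,u,r)$ is at most
\[
 2^sQ_1^uQ_2^r\Bigl(\frac s{y^2M}\Bigr)^j
 =(4Q_1Q_2)^{s/2}\,Q_1^{-a/2}Q_2^{-b/2}\Bigl(\frac s{y^2M}\Bigr)^j .
\]

By \eqref{gammameaning}, the limit of $4Q_1Q_2$ tends to $\gamma<1$ as
$y,\delta\to0$. Also $Q_1$ and $Q_2$ are bounded away from $0$. So we may fix
$y$ and constants $\vartheta<1$ and $L$ such that, for all small $\delta$ and
large $n$, the bound is at most $\vartheta^s(Ls/n)^j$. Choose $\delta$ so small
that $Ls/n\le1/2$. Given $s$ and $j$ there are at most $2j+1$ pairs $(a,b)$,
and
\[
 \sum_{s\le\delta km}\ \sum_{j\ge1}(2j+1)\,\vartheta^s(Ls/n)^j=O(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{structure}]
We may assume that $\delta$ is as small as we like. The character $\chi$ is
injective, so it has mean $0$ on every coset of a nonzero subgroup. Hence a
vector $x$ with $|\beta(x)|>\delta$ has one of two properties:
\begin{enumerate}
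\item[(i)] $\nu_x$ is at distance at least $\delta$ from $\cM$;
\item[(ii)] for some $a\in\ZZ_q$, the columns with $x_v\ne a$ have total degree
at most $\delta km$.
\end{enumerate}

Let $c<1$. The kernel has at least $q^{n-m}$ elements. By Claim~\ref{macro}, a
fraction $o(1)$ of them satisfy (i). For small $\delta$, at most $q^{(n-m)/2}$
vectors in all of $\ZZ_q^n$ satisfy (ii). This proves (a).

Let $c\ge1$. By Lemma~\ref{cycles}, the union of all the cycles a.a.s.\ has
total degree at most $\delta km$, so by Claim~\ref{small} the cycles are
vertex-disjoint. Since $(n-m)_+=o(n)$, Claim~\ref{macro} shows that a.a.s.\ no
kernel vector satisfies (i). Suppose that a kernel vector $x$ satisfies (ii).
As $\delta k<1$, some row has value $a$ in all its slots, so $ka=0$.
Subtracting the constant vector $a$ leaves a kernel vector whose support has
total degree at most $\delta km$. By Claim~\ref{small}, this support is empty
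or a union of vertex-disjoint cycles. The restriction to each of these cycles
is itself a kernel vector, so $x\in K_0$. This proves (b).
\end{proof}

\section{Critical window for unconstrained $k$-XORSAT}\label{uncon}

Let independent uniform equations on $n$ variables arrive at times
$t=1,2,\dots$, and let $\tau$ be the first time at which the system is
unsatisfiable. Let $I_t$ and $V_t$ be the sets of equations and of variables in
the core at time $t$. Both increase with $t$. Define the \emph{excess} $E_t$ of
the core, and the last time $T_d$ at which it is at most $d$, by
\[
 E_t=|I_t|-|V_t|,\qquad T_d=\max\{t\ge0:E_t\le d\}.
\]
If there is no such time, put $T_d=0$.

The unconstrained threshold is $c_k^*=\la/(k(1-e^{-\la})^{k-1})$, with
$\la=\la(1)$. We need one consequence of Molloy's theorem on cores~\cite{Mol},
worked out in \cite[Section~7]{PS}:
\begin{itemize}
\item[($*$)] For fixed $c<c_k^*$ close enough to $c_k^*$, the core at time
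$t=\lfloor cn\rfloor$ a.a.s.\ has $\Theta(n)$ variables, and $|I_t|/|V_t|$
converges in probability to a constant in $(2/k,1)$.
\end{itemize}

\begin{theorem}\label{hitting}
Fix $k\ge3$ and $d\in\ZZ$. As $n\to\infty$,
\[
 \pr(\tau>T_d)\to S_k(d)\qquad\text{and}\qquad\pr(E_\tau>d)\to S_k(d).
\]
Moreover, $\tau-T_0$ is bounded in probability.
\end{theorem}

\begin{proof}
A peeling step removes one variable and at most one equation, so it does not
decrease the number of equations minus the number of variables. Hence
$E_t\ge t-n$. The core at time $t$ is obtained from the core at time $t+1$ by
deleting at most one equation and peeling, so also $E_{t+1}\le E_t+1$. By
($*$), for a suitable $c$, a.a.s.\ $E_{\lfloor cn\rfloor}\le d$. It follows
that a.a.s.
\[
 \lfloor cn\rfloor\le T_d\le n+d,\qquad E_{T_d}=d,\qquad|V_{T_d}|=\Theta(n).
\]

Given $T_d$, $I_{T_d}$ and $V_{T_d}$, the core at time $T_d$ is a uniform
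constrained instance. To see this, suppose that the core at time $t$ has
equations $I$ and variables $V$. Replace the equations in $I$ by any other
constrained instance on $V$. At times $s\ge t$, peeling never removes an
element of $I$ or $V$, and what it does elsewhere does not depend on the
equations in $I$. So the replacement leaves $(I_s,V_s)_{s\ge t}$ unchanged, and
this sequence determines whether $T_d=t$. Theorem~\ref{main} now gives
$\pr(\tau>T_d)\to S_k(d)$.

For the other assertions, fix $L\ge|d|$ and a large integer $J$. We run the
process backwards for $J$ steps from $T_L$. The event $\{T_L=t\}$ is invariant
under permutations of the first $t$ equations, and a.a.s.\ a fraction of them
bounded away from $0$ lie in the core. So at least $2L$ of the last $J$
equations lie in $I_{T_L}$, except with probability $\e_J+o(1)$, where
$\e_J\to0$ as $J\to\infty$.

Call the core equations among these last $J$ \emph{marked}. Given $T_L$,
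$I_{T_L}$ and $V_{T_L}$, they are at most $J$ specified rows of a uniform
constrained matrix with $c=1$. Explore their components in $\Gamma$, revealing
the configuration one slot at a time. By \eqref{gammameaning}, a slot leads to
a column of degree $2$ with probability $\gamma/(k-1)+o(1)$, and then yields
$k-1$ new slots. As $\gamma<1$, the number of slots explored is bounded in
probability. In a bounded number of steps, the probability of reaching a marked
row, or of returning to a row or column already seen, is $o(1)$. Thus a.a.s.\
the components of the marked rows are distinct trees, and no column of degree
at least $3$ meets their union twice.

On this event, deleting a marked row and peeling removes exactly the rows and
edges of its tree, which lowers the excess by exactly $1$. Deleting an unmarked
row among the last $J$ leaves the core unchanged. So, except with probability
$\e_J+o(1)$, the excess is nondecreasing on $[T_L-J,T_L]$, and this interval
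contains $T_{-L}$. If in addition $T_{-L}<\tau\le T_L$, then $|\tau-T_0|\le J$,
and $E_\tau>d$ holds exactly when $\tau>T_d$. By the first assertion,
\[
 \pr(T_{-L}<\tau\le T_L)\to S_k(-L)-S_k(L),
\]
which tends to $1$ as $L\to\infty$. Choosing first $L$ and then $J$ large
completes the proof.
\end{proof}

Since the core at time $T_d$ is uniform, Theorem~\ref{general} and
Corollary~\ref{rational} apply to it as well.

\section{Satisfiability threshold over the integers}\label{intsec}

Theorem~\ref{general} treats one modulus at a time. Below the unconstrained
threshold we can treat all moduli at once. We limit the contribution of large
primes by Hadamard's inequality, as is done in \cite{HKP,NW}.

\begin{theorem}\label{integers}
Let $A$ be the matrix of a random unconstrained instance, with $k\ge3$ and
$m/n\to c<c_k^*$. Then a.a.s.\ $A\ZZ^n=\ZZ^m$. Consequently $Ax=b$ is then
solvable over every abelian group, for every right-hand side.
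\end{theorem}

The constant $c_k^*$ is best possible, since above it the conclusion fails
modulo~$2$.

\begin{proof}
Choose $c'\in(c,c_k^*)$ to which ($*$) applies, and let $A'$ be an
unconstrained matrix with $m'=\lfloor c'n\rfloor$ rows. Peeling never removes a
row of a stopping set, so all stopping sets and all dependencies lie in the
core. Apply Lemmas~\ref{stopping} and~\ref{switch} to the core. They give
$\delta>0$ such that, for every fixed $p_0\ge2$, a.a.s.\ every stopping set of
$A'$ has at least $\delta m'$ rows and the rows of $A'$ are independent modulo
every $p\le p_0$. Assume that this holds.

For a matrix $B$, let $h_p(B)$ be the number of rows minus the rank modulo $p$,
and let $h(B)=\sum_ph_p(B)$. Some $m'\times m'$ minor of $A'$ is nonzero. It is
divisible by $\prod_pp^{h_p(A')}$, and by Hadamard's inequality its absolute
value is at most $k^{m'/2}$. Hence
\[
 h(A')\le\frac{m'\ln k}{2\ln p_0}\le\frac{\delta(m'-m)}2
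\]
for large $n$, provided that we chose $p_0$ large enough.

Now delete $m'-m$ rows, one at a time, uniformly at random. No deletion
increases any $h_p$. While $h>0$, there is a dependency modulo some $p$. Its
support is a stopping set of $A'$, so the next deletion hits the support with
probability at least $\delta$, and this lowers $h_p$ by $1$. By comparison with
a binomial variable of mean $\delta(m'-m)$, a.a.s.\ $h=0$ at the end. The
remaining matrix is distributed as $A$. So a.a.s.\ $A$ has full row rank modulo
every prime, which means that $\ZZ^m/A\ZZ^n$ is trivial.
\end{proof}

We have not determined the width of the transition over $\ZZ$.
Theorem~\ref{general} suggests that a constrained matrix with $\liminf m/n>2/k$
a.a.s.\ maps $\ZZ^n$ onto $\ZZ^m$ as soon as $m-n\to-\infty$. A proof would
need to control primes that grow with $n$ inside the window, which our argument
does not do.

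\end{document}
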